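# An algebraic coding theorem for all single-hop networks, and the limits of superposition and binning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a single-letter inner bound for every discrete memoryless single-hop network with arbitrary message sets. It contains the region of Rini and Goldsmith and its later extensions by superposition and binning. It can exceed the union of all those regions by a factor $K/2$ on $K$-user channels. The bound comes from an exact equivocation formula for a code ensemble that mixes unstructured hashes with linear hashes over a finite ring. We also show that one fixed coding graph attains the union of all superposition and binning schemes, answering a question of Rini and Goldsmith, and that finite fields do not suffice to attain the new region.

## 1. Introduction

### Previous results

Rini and Goldsmith [1] gave an achievable region for any single-hop network, using rate splitting, superposition and binning. They allow one codebook for each pair of a transmitter set and a receiver set, and they impose two restrictions on the coding graph.

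Lee and Chung [2] allow arbitrarily many codebooks, general superposition and non-unique decoding. To my knowledge, this is the strongest single-letter bound stated for general networks. Liu and Li [3] give a one-shot counterpart. Romero and Varanasi [4] treat broadcast channels with any superposition order. Muramatsu and Miyake [5, 6] obtain regions from hash functions.

Codes with shared algebraic structure can do better [9]. Such bounds have been derived for particular problems, including three-user broadcast and interference channels [10, 11, 13] and computation over a multiple-access channel [12]. The comparisons there are with particular unstructured regions. Nazer and Gastpar [14] observed that it is "extremely hard to bound the performance of all possible purely random coding arguments". Multi-letter extensions also improve the Han–Kobayashi and Marton regions [15, 16].

Ensemble converses are known for superposition codes without binning [7]. They are also known for two-receiver Marton codes and, under a matching condition, for two-sender coset codes [8].

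### New results

- **Theorem 1** gives a region $\mathcal R$ for every single-hop network. It also determines every receiver's equivocation in the underlying ensemble and gives a strong converse for that ensemble.
- **Theorem 2** shows that $\mathcal R$ contains every superposition and binning region, with any number of codebooks and no restriction on the graph. Their union is attained by one graph with no superposition and with unique decoding. This answers the question in the conclusion of [1]. It also confirms, for this class, the expectation of [17] that non-unique decoding is unnecessary.
- **Theorem 3** computes that union exactly on a family of $K$-user interference channels. There $\mathcal R$ is the capacity region, and its sum rate is $K/2$ times larger. A ratio arbitrarily close to $K/2$ persists against $N$-letter extensions, for any fixed $N$.
- **Theorem 4** gives a three-user channel on which $\mathcal R$ strictly exceeds all its schemes over finite fields, with any number of layers and fields.
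- **Theorem 5** shows that $\mathcal R$ is the capacity region of every linear deterministic single-hop network.

The construction uses the source–channel conversion of [18], the constrained sampling of [5, 6], and the common matrix of Körner and Marton [9]. Sorting errors by the subgroup or subspace they generate appears in [12, 19]. The channel in Theorem 3 is modelled on ergodic interference alignment [20]. Achieving its capacity is elementary; the new content is the converse for all unstructured schemes.

I do not claim cardinality bounds on the auxiliary variables, or that $\mathcal R$ is the capacity region in general.

## 2. The coding theorem

Alphabets are finite and logarithms are binary. There are $K$ transmitters with inputs $X_k$, and finitely many receivers $z$ with outputs $Y_z$. The channel is memoryless. Message $a$ is known to a nonempty set $\tau(a)$ of transmitters and wanted by a nonempty set $\rho(a)$ of receivers. A *team* is a nonempty set of transmitters. For numbers $w_j$ we write $w(J)=\sum_{j\in J}w_j$.

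### Schemes

A *scheme* has four ingredients.

1. A finite ring $\Lambda$ with identity, and a finite left $\Lambda$-module $G_\tau$ for each team. Put $G=\bigoplus_\tau G_\tau$.

2. Random variables $Q$ and $U=(U_\tau)\in G$ with law
$$P(q)\prod_\tau P(u_\tau\mid b_\tau),\qquad B_\tau=\big(Q,(U_\sigma)_{\sigma\supsetneq\tau}\big).\tag{1}$$
The input $X_k$ is a function of $Q$ and $(U_\tau)_{\tau\ni k}$.

3. Finitely many *seeds* $s$, with rates $r_s>0$. Each seed is *linear* or *unstructured*.

4. Finitely many *checks* $j$. Each has a seed, a team $\tau(j)$, and a linear map $\varphi_j:G\to A_j$ into a finite module. The map depends only on the coordinates $\sigma\supseteq\tau(j)$. A check is either *frozen* or carries part of a message $a$ with $\tau(j)\subseteq\tau(a)$.

An unstructured seed serves one check. A linear seed may serve many checks, in different teams.

Let $J_\tau$ be the checks of team $\tau$, let $F$ be the frozen checks, and let $M_z$ be the checks carrying messages wanted by $z$. A check with seed $s$ has *weight* $w_j=r_s\log|A_j|$ if $s$ is linear, and $w_j=r_s$ otherwise.

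For a set $J$ of checks, let $\varphi_{J,s}$ be the tuple of maps in $J$ with seed $s$. The *cost* of a submodule $L\le G$ is
$$c_J(L)=\sum_{s\text{ linear}}r_s\log|\varphi_{J,s}(L)|+\sum_{s\text{ unstructured}}r_s\mathbf 1\{\varphi_{J,s}(L)\ne0\}.$$
For any variable $Y$ jointly distributed with $U$, define
$$E_J(Y)=\min_{L\le G}\big[H(U\bmod L\mid Y)+c_J(L)\big],\tag{2}$$
and put
$$\Delta_z=E_{F\cup M_z}(Q,Y_z)-E_F(Q,Y_z)\ge0.$$

The *encoding condition* is
$$w(J_\tau)\le H(U_\tau\bmod L\mid B_\tau)+c_{J_\tau}(L)\qquad\text{for all }\tau\text{ and }L\le G_\tau.\tag{E}$$
We call (E) *strict* if the inequality is strict whenever $c_{J_\tau}(L)<w(J_\tau)$. If (E) holds, multiplying all seed rates by $1-\varepsilon$ makes it strict.

**Definition.** Take any scheme satisfying (E) with $\Delta_z=0$ for all $z$. Take any nonnegative rate vector in which $R_a$ is at most the total weight of the checks carrying $a$. The region $\mathcal R$ is the closure of all such vectors.

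### The code ensemble

At blocklength $n$, the seeds are drawn independently.

- A linear seed is a uniform matrix $\mathsf H_s\in\Lambda^{\lfloor nr_s\rfloor\times n}$. Its check $j$ has value $\mathsf H_s\varphi_j(u^n)$, where $\varphi_j$ acts letter by letter.
- An unstructured seed is a uniformly random function $A_j^n\to\{0,1\}^{\lfloor nr_s\rfloor}$, applied to $\varphi_j(u^n)$.

Write $\Phi_J$ for the values of the checks in $J$. The code $C$ consists of the seeds, an i.i.d. sequence $Q^n$, and independent uniform values $\Phi_F$. The messages prescribe the other check values.

Teams act in order of decreasing size. Team $\tau$ samples $U_\tau^n$ from $P^{\otimes n}(\cdot\mid B_\tau^n)$, conditioned on its checks having the prescribed values. If that event has probability zero, it chooses arbitrarily. Its members share the sampling randomness, and each of them knows $B_\tau^n$. Receivers know $C$.

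**Theorem 1.**

(a) *Every point of $\mathcal R$ is achievable by deterministic codes.*

(b) *If (E) is strict, then for every receiver*
$$\tfrac1nH(\Phi_{M_z}\mid Y_z^n,C)\longrightarrow\Delta_z .$$
*If $\Delta_z>0$, every decoder based on $(Y_z^n,C)$ has ensemble error probability tending to $1$. If every minimizer $L$ in $E_F(Q,Y_z)$ satisfies $c_{F\cup M_z}(L)=c_F(L)$, the optimal error probability tends to $0$.*

## 3. Proof of Theorem 1

Let $c^{(n)}$ and $w^{(n)}$ denote cost and weight with $\lfloor nr_s\rfloor$ in place of $r_s$. Thus $c^{(n)}=nc+O(1)$. For $J\subseteq J'$, the inequalities $c_J(L)\le c_{J'}(L)\le w(J')$ hold seed by seed. Equalities among these quantities therefore survive rounding.

We use two facts.

**(F1)** If the differences $u_t-u'_t$, $1\le t\le n$, generate $L$, then
$$\Pr[\Phi_J(u^n)=\Phi_J(u'^n)]=2^{-c_J^{(n)}(L)}.$$
Indeed, the map $(\lambda_t)\mapsto\sum_t\lambda_t\varphi_{J,s}(u_t-u'_t)$ is an additive homomorphism from $\Lambda^n$ onto $\varphi_{J,s}(L)$. So each row of a linear seed gives a collision with probability $|\varphi_{J,s}(L)|^{-1}$. An unstructured check receives equal arguments exactly when $\varphi_j(L)=0$.

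**(F2)** For any fixed seeds, $\Phi_J$ takes at most $2^{c_J^{(n)}(L)}$ values on each coset of $L^n$. The values from a linear seed lie in one coset of $\varphi_{J,s}(L)^{\lfloor nr_s\rfloor}$, and an unstructured check with $\varphi_j(L)=0$ is constant.

In the *source experiment*, all single-letter variables are drawn i.i.d., independently of the seeds. The check values are then computed from $U^n$.

**Lemma 1.** *In the source experiment, $-\frac1n\log P(\Phi_J\mid Y^n,\text{seeds})$ converges to $E_J(Y)$ in probability and in mean.*

*Proof.* Put $Z=P(\Phi_J\mid Y^n,\text{seeds})$ and $\pi_L=P(U^n\bmod L\mid Y^n)$, both evaluated at the realized values. By the law of large numbers,
$$-\tfrac1n\log\pi_L\to H(U\bmod L\mid Y).$$
By (F1),
$$\mathbb E[Z\mid U^n,Y^n]\le\sum_L\pi_L2^{-c_J^{(n)}(L)}.$$
By Markov's inequality, $Z$ exceeds $n$ times this sum with probability at most $1/n$.

In the other direction, for each $L$,
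$$Z\ge\pi_L\,P(\Phi_J\mid U^n\bmod L,Y^n,\text{seeds}).$$
By (F2), the last factor is below $2^{-c_J^{(n)}(L)}/n$ with probability at most $1/n$. There are finitely many $L$, so convergence in probability follows.

Finally, $\Pr[-\log Z>nw(J)+t]\le2^{-t}$, which gives uniform integrability. ∎

**Lemma 2.** *If (E) is strict, the source experiment and the code ensemble have total variation distance $o(1)$.*

*Proof.* Fix a team $\tau$ and a value $b$ of $B_\tau^n$. Abbreviate $c=c_{J_\tau}$, $w=w(J_\tau)$ and $\Phi=\Phi_{J_\tau}$. Let $\nu=2^{w^{(n)}(J_\tau)}$ be the size of the alphabet of $\Phi$.

Let $\mathcal T$ be the set of $u\in G_\tau^n$ such that
$$P(u\bmod L\mid b)\le2^{-n(H(U_\tau\bmod L\mid B_\tau)-\varepsilon)}\quad\text{for all }L\le G_\tau.$$
Put $\mu(x)=\sum_{u\in\mathcal T:\Phi(u)=x}P(u\mid b)$ and $\bar\mu=P(\mathcal T\mid b)$. Cauchy–Schwarz gives
$$\Big(\sum_x|\mu(x)-\bar\mu/\nu|\Big)^2\le\sum_{u,u'\in\mathcal T}P(u\mid b)P(u'\mid b)\big(\nu\mathbf 1\{\Phi(u)=\Phi(u')\}-1\big).$$

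Average over the seeds, and group the pairs by the submodule $L$ generated by their differences. By (F1), pairs with $c(L)=w$ contribute zero. The rest contribute at most
$$\sum_{L:\,c(L)<w}2^{-n(H(U_\tau\bmod L\mid B_\tau)+c(L)-w-\varepsilon)+O(1)}.$$
This tends to zero for small $\varepsilon$, by strictness. Also, the average of $\bar\mu$ over $b$ tends to $1$. Hence $P(\Phi\mid B_\tau^n,\text{seeds})$ is within $o(1)$ of uniform in expected total variation.

In the source experiment, team $\tau$ contributes the kernel
$$P(\Phi_{J_\tau}\mid B_\tau^n,\text{seeds})\,P(U_\tau^n\mid\Phi_{J_\tau},B_\tau^n,\text{seeds}).$$
The code ensemble replaces the first factor by the uniform law. Make these replacements one at a time, from the last team to the first. Each changes the joint law by $o(1)$. ∎

*Proof of (b).* By Lemma 2 we may work in the source experiment. This changes error probabilities by $o(1)$, and it changes the conditional entropy of a variable with $2^{O(n)}$ values by $o(n)$.

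Lemma 1, applied to $F\cup M_z$ and to $F$, shows that
$$-\tfrac1n\log P(\Phi_{M_z}\mid Y_z^n,C)\to\Delta_z$$
in probability and in mean. This proves the equivocation formula. If $\Delta_z>0$, any decoder succeeds with probability at most
$$\Pr\big[P(\Phi_{M_z}\mid Y_z^n,C)>2^{-n\Delta_z/2}\big]+2^{-n\Delta_z/2}\to0.$$

For the last assertion, take $J=F$ and $Y=(Q,Y_z)$ in the proof of Lemma 1. Let $Z'$ be the part of $Z$ contributed by sequences with a wrong value of $\Phi_{M_z}$. By (F1),
$$\mathbb E[Z'\mid U^n,Y^n]\le\sum_{L:\,c_{F\cup M_z}(L)>c_F(L)}\pi_L2^{-c_F^{(n)}(L)}.$$
None of these $L$ is a minimizer. So the posterior probability $Z'/Z$ of the wrong messages tends to zero in probability.

*Proof of (a).* Multiply the seed rates by $1-\varepsilon$. Then (E) is strict and $\Delta_z=O(\varepsilon)$. For large $n$, part (b) gives
$$\sum_zH(\Phi_{M_z}\mid Y_z^n,C)\le nO(\varepsilon).$$
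The code and the sampling randomness are independent of the messages. Fix values of both for which this bound still holds.

A block is now one use of a memoryless channel whose inputs are the independent uniform messages. Input $a$ has mutual information at least $n(R_a-O(\varepsilon))$ with each output $Y_z^n$, $z\in\rho(a)$. Give each message an independent random outer code, and decode it treating the other inputs as noise. Let $\varepsilon\to0$. ∎

The two lemmas also show that (E) implies
$$E_J(Q)=w(J)\quad\text{for every }J.\tag{3}$$
The non-strict case follows by scaling the rates and using continuity.

## 4. Superposition and binning

A *graph scheme* is a finite poset of codebooks, where $v'\prec v$ means that $v$ is superimposed on $v'$. Each node $v$ has:

- a team $\tau(v)$, with $\tau(v')\supseteq\tau(v)$ whenever $v'\prec v$;
- a variable $U_v$;
- a message rate $R_v\ge0$, made of pieces of messages known to its team;
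- a binning rate $R'_v\ge0$.

The variables, grouped by team, obey (1) and determine the inputs as before. Put $\eta_v=H(U_v\mid (U_{v'})_{v'\prec v},Q)$. Let $\mathcal V_\tau$ be the nodes of team $\tau$, and let $N_z$ be the nodes carrying messages wanted by $z$. For a down-set $S$, put
$$\gamma_z(S)=H(U_S\mid Q,Y_z)+(R+R'-\eta)(S).$$

Let $\mathcal R_{\rm graph}$ be the closure of the rate vectors dominated by those of graph schemes satisfying the following conditions.

**(G1)** $R'(S)\ge\eta(S)-H(U_S\mid B_\tau)$ for every down-set $S$ of the poset $\mathcal V_\tau$, for every team.

**(G2)** For every $z$, some minimizer of $\gamma_z$ contains $N_z$.

Condition (G1) is the mutual covering condition. Condition (G2) is implied by the usual packing conditions, as we now check.

A receiver using a down-set $D\supseteq N_z$ of codebooks requires
$$(R+R')(D\setminus S)\le\eta(D\setminus S)-H(U_D\mid U_S,Q,Y_z),\tag{4}$$
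that is, $\gamma_z(D)\le\gamma_z(S)$. Unique decoding imposes (4) for all down-sets $S\subseteq D$. Non-unique decoding imposes it only when $S\not\supseteq N_z$. In either case, if a minimizer $S^*$ does not contain $N_z$, submodularity gives
$$\gamma_z(D\cup S^*)\le\gamma_z(D)+\gamma_z(S^*)-\gamma_z(D\cap S^*)\le\gamma_z(S^*).$$
So (G2) holds.

Thus $\mathcal R_{\rm graph}$ contains the regions of [1] and [4]. One qualification concerns [1]. Its printed formulas have some inconsistent index sets, and they let different teams choose bin indices jointly. Taken literally, this would let a transmitter send a message it does not know. We use the implementable reading, in which each team uses only what it knows.

The region also contains the bound of [2], applied with teams as covering nodes and receivers as decoding nodes. Represent each index by a node with a constant variable. Represent each codebook by a node of rate zero, placed above its indices and parent codebooks. A message modelled as an i.i.d. source is a minimal node with $R_v=\eta_v$ and $R'_v=0$. If it is recovered letter by letter from the output and the decoded codewords, adding it to the decoded set leaves $\gamma_z$ unchanged.

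The *flat graph* has one node $(\tau,\rho)$ for each team $\tau$ and nonempty receiver set $\rho$, and no superposition. Receiver $z$ uniquely decodes the set $\mathcal V^z$ of nodes with $z\in\rho$. Let $\mathcal R_{\rm flat}$ be its region.

Let $\mathcal R_{\rm un}\subseteq\mathcal R$ be the region obtained using only unstructured seeds.

**Theorem 2.** *For every single-hop network, $\mathcal R_{\rm flat}=\mathcal R_{\rm graph}=\mathcal R_{\rm un}$.*

*Proof.* We first simplify the conditions for an unstructured scheme. Write $V_j=\varphi_j(U)$. Given $L$ in (2), enlarge it to the common kernel of the checks in $J$ that vanish on it. Neither the entropy nor the cost increases. Hence
$$E_J(Y)=\min_{I\subseteq J}\big[H(V_I\mid Y)+w(J\setminus I)\big].\tag{5}$$
The same argument inside $G_\tau$ turns (E) into
$$w(I)\le H(V_I\mid B_\tau)\qquad(I\subseteq J_\tau).\tag{6}$$

For any set $I$ of checks, put $g_z(I)=H(V_I\mid Q,Y_z)-w(I\cap F)$. By (5),
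$$\Delta_z=\min_I\,[g_z(I)+w(M_z\setminus I)]-\min_Ig_z(I).$$
So $\Delta_z=0$ exactly when some minimizer of $g_z$ contains $M_z$.

The inclusion $\mathcal R_{\rm flat}\subseteq\mathcal R_{\rm graph}$ is immediate. We prove the other two.

*Step 1: $\mathcal R_{\rm graph}\subseteq\mathcal R_{\rm un}$.* Append independent uniform bits to each $U_v$ until $\eta_v>R_v+R'_v$. This changes neither (G1) nor $\gamma_z$. Embed each alphabet in a binary vector space.

For each node $v$, put checks on the tuple $(U_{v'})_{v'\preceq v}$, assigned to team $\tau(v)$. Use one frozen check of rate $\eta_v-R_v-R'_v$, and message checks of total rate $R_v$.

For $I\subseteq J_\tau$, let $S$ be the down-closure of its nodes within $\mathcal V_\tau$. By (G1),
$$w(I)\le(\eta-R')(S)\le H(U_S\mid B_\tau)=H(V_I\mid B_\tau).$$
This is (6). For arbitrary $I$, let $S$ be the full down-closure of its nodes. Then $g_z(I)\ge\gamma_z(S)$, with equality when $I$ contains every check of $S$. So (G2) gives $\Delta_z=0$.

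*Step 2: $\mathcal R_{\rm un}\subseteq\mathcal R_{\rm flat}$.* Choose minimizers $D_z\supseteq M_z$ of $g_z$, and put $\rho(j)=\{z:j\in D_z\}$. A check carrying message $a$ has $\rho(j)\supseteq\rho(a)$.

At node $v=(\tau,\rho)$, collect the checks with $\tau(j)=\tau$ and $\rho(j)=\rho$. Let $U'_v$ be the tuple of their variables $V_j$. Let $t_v$ and $R_v$ be their frozen and message weights. Condition (6) and the minimality of $D_z$ give
$$(t+R)(S)\le H(U'_S\mid B_\tau)\qquad(S\subseteq\mathcal V_\tau),\tag{7}$$
$$H(U'_{\mathcal V^z}\mid U'_S,Q,Y_z)\le t(\mathcal V^z\setminus S)\qquad(S\subseteq\mathcal V^z).\tag{8}$$

It remains to make the inputs functions of the new variables. By the functional representation lemma [22, App. B], the same joint law can be generated as follows. Draw mutually independent finite variables $Q_\tau$, independent of $Q$. Then, team by team, draw $U'_{\mathcal V_\tau}$ given $B_\tau$, and compute $U_\tau$ as a function of $(B_\tau,U'_{\mathcal V_\tau},Q_\tau)$.

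Take $Q'=(Q,(Q_\tau)_\tau)$ as the time-sharing variable. The new variables obey (1) and determine the inputs in the required way. The right side of (7) is unchanged, and the left side of (8) can only decrease.

Set $R'_v=H(U'_v\mid Q')-t_v-R_v$, which is nonnegative by (7). Then (7) is (G1), and (8) is (4) for the flat graph. ∎

## 5. A gain of a factor $K/2$

Fix $K\ge2$, $m\ge2$ and $0<p\le\frac12$. The interference channel $\mathsf W(K,m,p)$ has inputs in $\mathbb Z_m$. Receiver $k$ wants the private message of transmitter $k$.

An i.i.d. state $T$ equals $0$, $1$ or $\mathsf e$ with probabilities $p$, $p$ and $1-2p$. Each receiver sees $T$. If $T\ne\mathsf e$, receiver $k$ also sees
$$\sum_{i\ne k}X_i+TX_k .$$

**Theorem 3.** *On $\mathsf W(K,m,p)$, the region $\mathcal R$ equals the capacity region $[0,p\log m]^K$, whereas*
$$\mathcal R_{\rm graph}=\Big\{R\in[0,p\log m]^K:\ \sum_kR_k\le2p\log m\Big\}.$$
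*Graph schemes for the $N$-letter extension have sum rate at most $\big(2p+K(N-1)p^2\big)\log m$ per original channel use.*

The improvement is strict for every $K\ge3$, already with binary inputs. On any $K$-user interference channel the ratio of sum rates is at most $K$, since a graph scheme can serve the best user alone. So the order of the gain is the largest possible.

### Achievability

Revealing the other inputs to receiver $k$ shows that $R_k\le p\log m$ for every code.

For the matching scheme, take $\Lambda=G_k=\mathbb Z_m$ and independent uniform $U_k=X_k$. Give every user a frozen check on $U_k$, all sharing one linear seed of rate $1-p$. Give every user an unstructured message check on $U_k$ of rate $p\log m$.

Each user has total weight $\log m$. Condition (E) is an equality at $L=0$. For $L\ne0$ it reduces to $\log|L|\le\log m$.

Fix $k$, and put $\beta_t(u)=\sum_{i\ne k}u_i+tu_k$ for $t=0,1$. Then
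$$H(U\bmod L\mid Y_k)+c_F(L)=(K-2p)\log m+p\log\frac{|\beta_0(L)|\,|\beta_1(L)|}{|L|}.$$
Let $L_0=\ker\beta_0\cap\ker\beta_1$. Since $|L|\le|L_0|\,|\beta_0(L)|\,|\beta_1(L)|$, the submodule $L_0$ is a minimizer. The coordinate $u_k$ vanishes on $L_0$, so $\Delta_k=0$.

For graph schemes, let two users send uniform inputs at rate $p\log m$ while the others send $0$. The multiple-access inequalities then hold at every receiver. Time sharing among pairs gives the stated polytope.

### A limiting entropy function

The following preparation applies to any scheme defining $\mathcal R$ on these channels or their extensions.

Teams with two or more members carry no messages. Absorb their variables into $Q$, delete their checks, and restrict the other checks to $\bigoplus_kG_k$. This preserves (E).

It also preserves $\Delta_k=0$. By Lemma 1, extra conditioning cannot increase $\Delta_k$. Once those variables are in the conditioning, replacing $L$ by $L\cap\bigoplus_kG_k$ in (2) preserves the entropy and does not increase the cost.

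For notation, also include the state in $Q$. It is independent of $U$ and of the original $Q$.

In the source experiment, define $h(Y)=\lim\frac1nH(Y^n\mid C)$. By the chain rule, Lemma 1 and (3), this limit equals $H(Y\mid Q)+E_F(Q,Y)-w(F)$. Thus
$$h(Y)=\min_L\big[\delta(L)+H(Y\mid U\bmod L,Q)\big],\tag{9}$$
where
$$\delta(L)=H(U\bmod L\mid Q)+c_F(L)-w(F).$$

Let $h(\cdot\mid\cdot)$ and $\iota(\cdot\,;\cdot)$ be the conditional entropy and mutual information derived from $h$. We use the following properties.

- As a limit of entropies, $h$ obeys the Shannon inequalities, and $h(Y'\mid Y)\le H(Y'\mid Y,Q)$.
- The $U_k$ are independent under $h$, because the $U_k^n$ are independent given $C$.
- By (9), $\delta(L)\ge h(U\bmod L)\ge0$.

Finally, $\frac1nI(\Phi_{M_k};Y_k^n\mid C)\to w(M_k)-\Delta_k$ by Lemma 1 and (3). Since $\Phi_{M_k}$ is a function of $U_k^n$ and the seeds,
$$R_k\le\iota(U_k;Y_k).\tag{10}$$

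### The converse in Theorem 3

By Theorem 2, it suffices to treat an unstructured scheme for the $N$-letter extension. Let $\widetilde Y$ record the full sum $\sum_iX_i$ at each unerased position.

Choose a minimizer $L$ in (9) for $\widetilde Y$, and put $V=U\bmod L$. As in (5), we may take $L$ to be a common kernel of checks. It is then a direct sum of submodules of the $G_k$. So the inputs remain independent given $(V,Q)$.

Fix a value of $(V,Q)$, and let $N_0,N_1$ count the positions in states $0,1$.

- If $N_1=0$, then $\widetilde Y$ is obtained from $Y_k$ by adding an independent variable. Hence $H(Y_k)\le H(\widetilde Y)$.
- If $N_1\ge1$, the two agree outside $N_0$ positions. Hence $H(Y_k)\le H(\widetilde Y)+N_0\log m$.

In both cases the excess is at most $N_0N_1\log m$, whose mean is $\zeta=N(N-1)p^2\log m$. By (9),
$$h(V,Y_k)\le\delta(L)+H(Y_k\mid V,Q)\le h(\widetilde Y)+\zeta.$$
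Since $(U_k,Y_k,Q)$ determines $\widetilde Y$, (10) gives
$$R_k\le\iota(U_k;V,Y_k)=h(U_k)+h(V,Y_k)-h(U_k,V,Y_k)\le\iota(U_k;\widetilde Y)+\zeta.$$
By independence of the users,
$$\sum_k\iota(U_k;\widetilde Y)\le\iota(U;\widetilde Y)\le H(\widetilde Y\mid Q)\le2pN\log m.$$
Sum the bounds on $R_k$ and divide by $N$. ∎

## 6. Finite fields do not suffice

Let $\mathcal R_{\rm field}$ be the part of $\mathcal R$ obtained when $\Lambda$ is a product of finite fields. It permits any number of unstructured checks and shared parity-check matrices, over any fields. Thus
$$\mathcal R_{\rm graph}\subseteq\mathcal R_{\rm field}\subseteq\mathcal R.$$
The proof of Theorem 3 with $m=2$ shows that the first inclusion can be strict. So can the second.

**Theorem 4.** *On $\mathsf W(3,4,\frac12)$, the point $(1,1,1)$ lies in $\mathcal R$ but not in the closed set $\mathcal R_{\rm field}$.*

We use one result from additive combinatorics. For finitely supported variables in an abelian group, let
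$$d(\xi,\xi')=H(\xi-\xi')-\tfrac12H(\xi)-\tfrac12H(\xi'),$$
computed with independent copies. Green, Manners and Tao [21, Proposition 1.3] prove that there is an absolute $\varepsilon_0>0$ with the following property. If $d(\xi,\xi')\le\varepsilon_0$, some finite subgroup $\Gamma$ satisfies $d(\xi,\mathrm{Unif}(\Gamma))\le12\,d(\xi,\xi')$.

*Proof.* Membership in $\mathcal R$ follows from Theorem 3. Suppose a field scheme has all three rates at least $1-\varepsilon$. We derive a contradiction for a sufficiently small absolute $\varepsilon$, using the function $h$ of Section 5.

*Step 1: the interference is almost determined by a quotient of $U$.* Put $Z=X_2+X_3$. Let $X^\circ$ denote a variable $X$ when $T=1$, and a blank otherwise. Revealing the other users in (10) gives $h(X_k^\circ)\ge1-\varepsilon$. Also $R_1\le h(Y_1)-h(Y_1\mid U_1)\le2-h(Z)$. Hence
$$h(Z)\le1+\varepsilon,\qquad h(Z^\circ)\ge h(Z^\circ\mid U_3)=h(X_2^\circ)\ge1-\varepsilon.$$

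Deleting a user and its checks does not change $h$ on functions of the other users. Delete user 1, so that $G=G_2\oplus G_3$.

Let $L$ minimize (9) for $Z$, and put $W=U\bmod L$. Then $\delta(L)\le1+\varepsilon$. Moreover,
$$h(Z^\circ)\le\delta(L)+\tfrac12H(Z\mid W,Q)=h(Z)-\tfrac12H(Z\mid W,Q),$$
so
$$H(Z\mid W,Q)\le4\varepsilon.\tag{11}$$

*Step 2: this quotient is a sum with little entropy growth.* For $k=2,3$, put $L_k=L\cap G_k$, and let $\bar L_k$ be the projection of $L$ to $G_k$. Define
$$\Pi_k=U_k\bmod\bar L_k,\qquad\Pi=(\Pi_2,\Pi_3),\qquad A=(\bar L_2\oplus\bar L_3)/L.$$
Subtract from $U_k$ a fixed representative of its coset $\Pi_k$, and let $\alpha_k\in A$ be the image of the result. Given $\Pi$, the variable $W$ is equivalent to $\alpha_2+\alpha_3$, and $U_k\bmod L_k$ is equivalent to $\alpha_k$. Put
$$d_k=H(\alpha_2+\alpha_3\mid\Pi,Q)-H(\alpha_k\mid\Pi,Q)\ge0.$$

We claim that $c_F(L)\ge c_F(L_2\oplus\bar L_3)$. The frozen checks of a linear seed form a map $\psi_2\oplus\psi_3$. The image of $L$ projects onto $\psi_3(\bar L_3)$, and the kernel of this projection contains $\psi_2(L_2)$. This proves the claim for that seed. For an unstructured check, it follows from $L_2\subseteq\bar L_2$.

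Let $\delta_k$ be the function $\delta$ for user $k$ alone. It is nonnegative, and $\delta$ is additive on direct sums across users. The claim therefore gives
$$\delta(L)\ge\delta_2(L_2)+\delta_3(\bar L_3)+d_2.$$
Since $W$ is a function of $U_2\bmod L_2$ and $U_3$,
$$\delta_2(L_2)\ge h(U_2\bmod L_2)\ge h(W\mid U_3)\ge h(Z\mid U_3)-h(Z\mid W)\ge1-5\varepsilon.$$
These inequalities and their symmetric versions yield
$$d_2+\delta_3(\bar L_3)\le6\varepsilon,\qquad d_3+\delta_2(\bar L_2)\le6\varepsilon.\tag{12}$$
Finally, $1-\varepsilon\le h(X_2^\circ)\le\delta_2(\bar L_2)+\frac12H(X_2\mid\Pi_2,Q)$. Hence
$$H(X_2\mid\Pi,Q)\ge2-14\varepsilon.\tag{13}$$

*Step 3: extract a subgroup.* Given any value of $(\Pi,Q)$, the variables $\xi_k=(\alpha_k,X_k)\in A\oplus\mathbb Z_4$ are independent. Under that conditioning, the four quantities
$$H(\alpha_2+\alpha_3)-H(\alpha_2),\quad H(\alpha_2+\alpha_3)-H(\alpha_3),\quad H(Z\mid\alpha_2+\alpha_3),\quad2-H(X_2)$$
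are nonnegative. By (11)–(13), we can fix a value for which their sum is at most $\theta=30\varepsilon$.

Then $d(\xi_2,-\xi_3)\le\theta$ and $H(X_2)\ge2-\theta$. Also
$$H(X_2\mid\alpha_2)=H(Z\mid\alpha_2,\xi_3)\le H(Z\mid\alpha_2+\alpha_3)\le\theta.$$
Take $\theta<\min(\varepsilon_0,1/25)$. The cited result gives a subgroup $\Gamma\le A\oplus\mathbb Z_4$ with
$$H(\xi_2\bmod\Gamma)+\big[\log|\Gamma|-H(\xi_2\mid\xi_2\bmod\Gamma)\big]=2d(\xi_2,\mathrm{Unif}(\Gamma))\le24\theta.$$
Both terms on the left are nonnegative.

The subgroup $\Gamma$ projects onto $\mathbb Z_4$. Otherwise $H(X_2)\le1+24\theta<2-\theta$.

Its projection to $A$ is injective. Otherwise the image has size at most $|\Gamma|/2$, and
$$H(\xi_2\mid\xi_2\bmod\Gamma)\le\log|\Gamma|-1+\theta<\log|\Gamma|-24\theta.$$

So $A$ has a subgroup that maps onto $\mathbb Z_4$. But a module over a product of finite fields has squarefree additive exponent, a contradiction. ∎

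## 7. Linear deterministic networks

Suppose that each input alphabet $\mathcal X_k$ is a vector space over a finite field $\mathbb F$, and that $Y_z=\mathsf A_zX$ is a linear function of $X=(X_k)$.

**Theorem 5.** *For every such network, with arbitrary message sets, $\mathcal R$ is the capacity region.*

The proof simulates a block code inside one letter. It does not give an algorithm for computing capacity.

*Proof.* Fix an achievable rate vector and omit messages of rate zero. Let $\varepsilon$ be smaller than the remaining rates. Take a deterministic code of length $N$ whose rates $R_a$ approximate this vector. Denote its messages by $\mu_a$, its inputs by $\hat x_k$, and its outputs by $\hat y_z$. By Fano's inequality, we may assume that the messages wanted by $z$ have entropy at most $N\varepsilon$ given $\hat y_z$.

Let $\Lambda$ be the ring of $(N+1)\times(N+1)$ matrices over $\mathbb F$. For a vector space $\mathcal X$, the submodules of $\mathcal X^{N+1}$ are the sets $L_0^{N+1}$ with $L_0$ a subspace of $\mathcal X$.

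Let $Q\sim\mathrm{Bernoulli}(1/N)$. When $Q=1$, draw a fresh copy of the messages and codewords. When $Q=0$, set them to zero. Team $\tau(a)$ holds $\mu_a$, embedded in its own module. Team $\{k\}$ also holds the column $(X_k,\hat x_k)\in\mathcal X_k^{N+1}$, where the actual input $X_k$ is independent and uniform.

Put frozen checks on the columns, sharing one linear seed of rate $1/(N+1)$. On each $\mu_a$, put an unstructured frozen check of rate $\varepsilon$ and an unstructured message check of rate $R_a-\varepsilon$.

For a submodule $L$, let $L_0^{N+1}$ be its projection to the columns. Let $I$ be the set of messages whose coordinates vanish on $L$.

For $L\le G_{\{k\}}$, restricting $I$ to this team's messages,
$$w(J_{\{k\}})-c_{J_{\{k\}}}(L)=R(I)+\log|\mathcal X_k/L_0|=H(\mu_I,X_k\bmod L_0\mid B_{\{k\}}).$$
The variables on the right are functions of $U_{\{k\}}\bmod L$, so (E) holds. Larger teams are handled identically, without the column.

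For $L\le G$, the objective in $E_F(Q,Y_z)$ is at least
$$\log|\ker\mathsf A_z|+\log|\mathsf A_zL_0|+\tfrac1NH(\hat x\bmod L_0^N,\mu_I)+\varepsilon|I^c|,$$
where the entropy refers to the block code. Here we used
$$H(X\bmod L_0\mid Y_z)+\log|L_0|=\log|\ker\mathsf A_z|+\log|\mathsf A_zL_0|.$$
Given $\hat x\bmod L_0^N$, the output $\hat y_z$ has at most $|\mathsf A_zL_0|^N$ values. So the objective is at least
$$\log|\ker\mathsf A_z|+\tfrac1NH(\hat y_z,\mu_I)+\varepsilon|I^c|.$$
Equality holds when $L$ is the direct sum of $(\ker\mathsf A_z)^{N+1}$ and the message modules outside $I$.

By the Fano bound, adding all messages wanted by $z$ to $I$ does not increase this expression. Hence every check in $M_z$ vanishes on some minimizer, and $\Delta_z=0$. Let $\varepsilon\to0$. The reverse inclusion is Theorem 1. ∎
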